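\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathsf P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Vortex solutions to magnetic NLS with critical exponent]{Vortex solutions to magnetic nonlinear Schr\"odinger equations with critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weak nonzero magnetic field creates solutions to the nonlinear Schr\"odinger equation with critical exponent, in every dimension $N\geq3$, on every open set, and without symmetry assumptions. Star-shaped domains and singular potentials homogeneous of degree $-1$ are included, and the number of solutions tends to infinity as the potential gets weaker. The proof rests on a second result: the vortex solutions of the free critical equation are nondegenerate for all degrees outside a set of density zero.
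\end{abstract}

\maketitle

\section{Introduction}

A quantum particle moving in a magnetic potential $A$ and an electric potential $V$ is governed by the operator $(i\nabla-A)^2+V$. The magnetic field is the antisymmetric matrix $B_{jk}=\partial_jA_k-\partial_kA_j$, whose operator norm we denote by $|B|$. This paper deals with the critical problem
\begin{equation}\label{eq}
(i\nabla-A)^2u+Vu=|u|^{2^*-2}u,\qquad u\in D^{1,2}_0(\Omega,\C),
\end{equation}
where $\Omega\subset\R^N$ is open, $N\geq3$ and $2^*=2N/(N-2)$.

If both potentials vanish and $\Omega$ is smooth, bounded and star-shaped, the Pohozaev identity leaves only the trivial solution. Brezis and Nirenberg \cite{BN} showed that a negative electric potential can restore existence, by lowering the Rayleigh quotient below the Sobolev constant. A magnetic field pushes the other way. By the diamagnetic inequality there is no ground state when $V\geq0$ and $B\not\equiv0$; see \cite{AS} and \cite[Section 3]{AT}. One is left with the question whether a magnetic field can produce solutions on its own.

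The variational study of magnetic equations goes back to \cite{EL}. For the critical exponent, the existence results known to us are of three kinds. In \cite{AS,ChS,AF} the solutions come from an electric or subcritical term of favourable sign. In \cite{BCS}, for $\Omega=\R^N$, $N\geq5$ and small bounded potentials, one or two solutions are obtained by perturbing the Aubin--Talenti functions. The third approach uses symmetry. Abatangelo and Terracini \cite{AT} treat Aharonov--Bohm potentials and the singular potentials
\begin{equation}\label{hom}
A(x)=\frac{A_0(x/|x|)}{|x|},\qquad V(x)=-\frac{a(x/|x|)}{|x|^2},\qquad A_0,\ a\in L^\infty(\mathbb S^{N-1}).
\end{equation}
They find two solutions when $N\geq4$, $A$ is rotation equivariant and $a$ is a large negative constant. Clapp and Szulkin \cite{CS10,CS13} obtain equivariant solutions for $N\geq3$ under groups with infinite orbits.

We answer the question for weak fields, with no symmetry and no condition on the domain. We assume that one of the following holds:
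\begin{enumerate}
\item[(H1)] $\Omega$ is any open set, $A\in L^N(\Omega,\R^N)$ and $V\in L^{N/2}(\Omega,\R)$;
\item[(H2)] $\Omega=\R^N$, and $A$ and $V$ have the form \eqref{hom}.
\end{enumerate}

\begin{thm}\label{main}
Given $N\geq3$, $k\geq1$ and $M\geq1$, there is $\eps=\eps(N,k,M)>0$ with the following property. Assume {\rm(H1)} or {\rm(H2)}, and
\begin{equation}\label{small}
\int_\Omega(|A|^2+|V|)|u|^2\leq\eps^2\int_\Omega|\nabla u|^2\qquad\text{for all }u\in C_c^\infty(\Omega).
\end{equation}
Assume also that $A$ is $C^1$ and $V$ is continuous near some point $x_0\in\Omega$, and that
\begin{equation}\label{point}
V(x_0)<M\,|B(x_0)|.
\end{equation}
Then \eqref{eq} has at least $k$ nontrivial solutions with distinct energies.
\end{thm}

The threshold $\eps$ depends neither on $\Omega$ nor on the shape of the potentials, and $V$ may be positive. Under (H2), condition \eqref{small} holds when $A_0$ and $a$ are small in $L^\infty$. So the equation of \cite{AT} has arbitrarily many solutions for weak nonsymmetric potentials satisfying \eqref{point}, dimension three included. On star-shaped domains we get an exact criterion.

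\begin{cor}\label{star}
There is $\eps_N>0$ such that the following holds. Let $\Omega\subset\R^N$ be smooth, bounded and star-shaped, let $V=0$, and let $A\in C^1(\overline\Omega)$ satisfy $\|A\|_{L^N}\leq\eps_N$. Then \eqref{eq} has a nontrivial solution if and only if $B\not\equiv0$.
\end{cor}

Thus an arbitrarily weak magnetic field removes the Pohozaev obstruction in every dimension. By contrast, for positive solutions in dimension three the obstruction survives small electric perturbations \cite{BN,DL}.

Our solutions have high energy. Write $x=(z,y)\in\C\times\R^{N-2}$ and $\theta=\arg z$. For each integer $m\geq1$ the equation
\begin{equation}\label{free}
-\Delta U=|U|^{2^*-2}U,\qquad U\in D^{1,2}(\R^N,\C),
\end{equation}
has a \emph{vortex solution} $U_m=\e^{im\theta}u_m(|z|,|y|)$ with $u_m>0$ for $z\neq0$. These are the twisted biradial functions of \cite{AT,CS10,CS13}. Unlike a real function, $U_m$ carries a current, and so it feels the field at first order. If we concentrate it at $x_0$ at scale $\mu$ and orient it well, its energy changes by a positive multiple of $\mu^2(V(x_0)-m|B(x_0)|)$, while the boundary condition costs only $O(\mu^{N-2+2m})$. The field therefore acts on a vortex as the Brezis--Nirenberg term acts on a ground state. Excited solutions of \eqref{free} have been used in a similar spirit for the real problem in the three-dimensional ball \cite{SWY}.

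To turn this observation into a proof we need the kernel of the linearized equation. As in \cite{DKM}, a solution of \eqref{free} is called \emph{nondegenerate} if this kernel is generated by the invariances of the equation, here the M\"obius transformations and the constant phases.

\begin{thm}\label{nondeg}
Let $N\geq3$. For all positive integers $m$ outside a set of natural density zero, $U_m$ is nondegenerate, and the kernel has real dimension $3N$.
\end{thm}

Apart from the ground state, nondegeneracy is known for certain real solutions: configurations of many bubbles \cite{MW,LS}, and a solution with two nodal domains in large odd dimensions \cite{NP}. We know of no earlier result for a solution which carries a current.

The difficulty is that $U_m$ concentrates along a circle as $m\to\infty$, so that eigenvalues keep crossing zero. Such resonances are familiar for solutions concentrating on curves \cite{MMM}, where one avoids them by moving a continuous parameter. Here the only parameter is the integer $m$, and the limit profile is not explicit. We let $m$ be complex, in the manner of Carlson's theorem and of Regge's complex angular momentum. If resonances occurred with positive upper density, a Fredholm determinant would vanish along a whole straight line. We follow this line back to bounded values of $m$ and exclude it there, using the modes generated by conformal invariance.

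Section 2 fixes the variational setting. In Section 3 we study the vortices, and in Section 4 we prove Theorem \ref{nondeg}. Section 5 reduces \eqref{eq} to a finite-dimensional minimum problem, and Section 6 derives Theorem \ref{main} and its corollary. We do not know whether \eqref{small} can be dropped, or whether the exceptional set in Theorem \ref{nondeg} is empty.

\section{Variational setting}

Throughout the paper
\[
\beta=\frac{N-2}2,\qquad p=2^*-1=1+\frac2\beta,\qquad \alpha=\frac{N-2}{N-1}.
\]
We regard $\D=D^{1,2}(\R^N,\C)$ as a real Hilbert space with norm $\|u\|=\|\nabla u\|_{L^2}$. Let $\HH\subset\D$ be the closure of $C_c^\infty(\Omega,\C)$, and let $\Pi$ be the orthogonal projection onto $\HH$. The solutions of \eqref{free} and \eqref{eq} are the critical points of
\[
I(u)=\frac12\|u\|^2-\frac1{2^*}\int|u|^{2^*}\ \text{ on }\D,\qquad J(u)=I(u)+\frac12\langle Ru,u\rangle\ \text{ on }\HH,
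\]
respectively. Here $R$ is the self-adjoint operator on $\HH$ defined by
\[
\langle Ru,u\rangle=\int_\Omega 2A\cdot\im(\overline u\,\nabla u)+(|A|^2+V)|u|^2 .
\]
If \eqref{small} holds with $\eps\leq1$, then $\|R\|\leq3\eps$. The Hessian $I''$ is uniformly continuous on bounded sets.

Let $G$ be the product of the M\"obius group and the circle of phases. It acts isometrically on $\D$ and preserves $I$.

\begin{lem}\label{escape}
Let $U\in\D$ and $g_n\in G$. After passing to a subsequence and, under {\rm(H2)}, composing $g_n$ with dilations about the origin, either $g_n$ converges or $R\Pi g_nU\to0$.
\end{lem}

\begin{proof}
By the Iwasawa decomposition, $g_nU=\mu_n^{-\beta}(k_nU)((\cdot-x_n)/\mu_n)$ with $k_n$ in a compact group. We may assume that $k_n$ converges. Under (H1) the operator $R$ is compact, and $g_nU\rightharpoonup0$ if $(\mu_n,x_n)$ leaves every compact subset of $(0,\infty)\times\R^N$. Under (H2) we normalize $\mu_n=1$. If $|x_n|\to\infty$, we approximate $\lim k_nU$ by a compactly supported function and use that $A$ and $V$ tend to zero at infinity.
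\end{proof}

\section{Vortex solutions}

\subsection{Separation of variables}

The metric $|z|^{-2}|dx|^2$ makes $\{z\neq0\}$ the product of the hyperbolic space $\mathbb H^{N-1}$ and the unit circle. Let $r$ be the hyperbolic distance from the point $(|z|,y)=(1,0)$, so that $\cosh r=(1+|x|^2)/(2|z|)$. The function $|z|^{-\beta}f(r)\e^{im\theta}$ solves \eqref{free} when $f\in H^1(\mathbb H^{N-1})$ and
\begin{equation}\label{f}
f''+2\beta\coth r\,f'+(\beta^2-m^2)f+f^p=0,\qquad f'(0)=0 .
\end{equation}
The exponent $p$ is subcritical in dimension $N-1$. By \cite{MS}, for every \emph{real} $m>0$ equation \eqref{f} has a positive solution in $H^1(\mathbb H^{N-1})$, with $f'<0$ for $r>0$. For integer $m$ this defines $U_m$. Put
\[
v=f\sinh^\beta r,\qquad W=f^{p-1}=\frac{v^{p-1}}{\sinh^2r},\qquad \zeta=-\frac{f'}f,\qquad \eta=\zeta\coth r-\beta,
\]
and $\gamma_j=(\beta+j)(\beta+j-1)$. Then
\begin{equation}\label{v}
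-v''+m^2v=\frac{v^p-\gamma_0v}{\sinh^2r},\qquad \zeta'=\zeta^2-2\beta\zeta\coth r+\beta^2-m^2+W .
\end{equation}
For any positive finite energy solution $v$ is bounded. Hence $v\sim c\,\e^{-mr}$, $v'/v=-m+O(\e^{-2r})$ and $\eta\to m$ at infinity. By elliptic estimates it follows that
\begin{equation}\label{decay}
|U_m|+(1+|x|)|\nabla U_m|\leq C_m(1+|x|)^{2-N-m}.
\end{equation}

An element of $G$ which fixes $U_m$ preserves its zero set, and hence induces an isometry of $\mathbb H^{N-1}\times\mathbb S^1$. It must fix the maximum point of $f$. So the stabilizer has dimension $\dim SO(N-1)+1$, and the orbit $GU_m$ has dimension $3N$.

Let $\psi\in\ker I''(U_m)$. Elliptic regularity on the sphere gives $|\psi|\leq C(1+|x|^2)^{-\beta}$. We expand $\psi$ in terms of the form
\[
(|z|\sinh r)^{-\beta}\,Y_j\,\e^{im\theta}\big(a(r)\cos(\ell\theta-\theta_0)+ib(r)\sin(\ell\theta-\theta_0)\big),\qquad \theta_0\in\{0,\pi/2\},
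\]
where $a$ and $b$ are real, $\ell\geq0$ is an integer and $Y_j$ is a real spherical harmonic of degree $j$ on $\mathbb S^{N-2}$. The coefficients are $O(\tanh^\beta r)$ and solve
\begin{equation}\label{sys}
(L^j_++\ell^2)a+2m\ell\,b=0,\qquad (L^j_-+\ell^2)b+2m\ell\,a=0,
\end{equation}
where
\[
L^j_-=-\frac{d^2}{dr^2}+\frac{\gamma_j}{\sinh^2r}+m^2-W,\qquad L^j_+=L^j_--(p-1)W .
\]
The bound near $r=0$ excludes the singular solutions, so the coefficients are \emph{regular}, that is, $O(r^{\beta+j})$.

\begin{defn}
A pair of real numbers $m>0$, $\ell\geq0$ is a \emph{$j$-resonance} if \eqref{sys} has a nontrivial bounded regular solution. It is \emph{simple} if this solution is unique up to a factor.
\end{defn}

The invariances give four solutions of \eqref{sys}, which can also be checked directly from \eqref{v}. For $\ell=0$ they are $(0,v)$ with $j=0$ and $(\zeta v,0)$ with $j=1$. For $\ell=1$ and $j=0,1$ they are
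\begin{equation}\label{modes}
(a_0,b_0)=(v'\sinh r,\ mv\cosh r),\qquad (a_1,b_1)=(\eta v\sinh r,\ -mv\sinh r),
\end{equation}
which are bounded when $m\geq1$. Together they account for $N+2N$ dimensions. Hence \emph{$U_m$ is nondegenerate if these four resonances are simple and there is no other one with integer $\ell$.}

\subsection{The profile}

We use the function
\[
E=\zeta^2-2\alpha\beta\,\zeta\coth r+\frac{\beta}{\beta+1}W+\beta^2-\alpha\beta-m^2 .
\]
From \eqref{v}, $W'=-(p-1)\zeta W$ and $v'/v=\beta\coth r-\zeta$ one computes
\begin{equation}\label{E}
\big(Ev^2\sinh^\alpha r\big)'=\alpha(\alpha\eta-2m^2)\,v^2\sinh^\alpha r\,\coth r .
\end{equation}

\begin{lem}\label{profile}
For every $m>0$ the function $\eta$ is nonincreasing and $\eta>m$. Moreover $E\geq0$ and $E\not\equiv0$.
\end{lem}

\begin{proof}
Since $\zeta v>0$, the operator $L^1_+$ is nonnegative. We have $(L^1_++1)a_1=-2mb_1>0$, and $a_1>0$ for large $r$. The maximum principle gives $\eta>0$. The two equations for $(a_1,b_1)$ yield
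\[
\big(\eta'v^2\sinh^2r\big)'=\Xi\,\eta\,v^2\sinh^2r,\qquad \Xi=2\eta-\frac{2m^2}\eta-(p-1)W .
\]
Suppose that $\eta'>0$ on a maximal interval. There $\Xi$ is increasing, and it is positive because $\eta'v^2\sinh^2r$ vanishes at the left endpoint. So the interval is unbounded, which contradicts $\Xi\to0$. Hence $\eta'\leq0$. Also $\eta>m$, because $\eta\equiv m$ on a half-line would force $W=0$ there.

The function $Ev^2\sinh^\alpha r$ vanishes at $0$. If $2m\leq\alpha$, it is strictly increasing by \eqref{E}. If $2m>\alpha$, it tends to zero at infinity, and its derivative can change sign only from positive to negative and is eventually negative. The claim follows in both cases.
\end{proof}

The next lemma is close to results of \cite{MS,GS}. We prove it because we need all $m>0$, also when $N=3$. The argument is the Pohozaev function method of \cite{KT,SW}.

\begin{lem}\label{unique}
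For every $m>0$, the positive finite energy solution of \eqref{f} is unique, and $L^0_+a=0$ has no nontrivial bounded regular solution.
\end{lem}

\begin{proof}
Let $\mathcal E=(E+\frac{\alpha^2}2\coth^2r)\,v^2\sinh^\alpha r$, which is positive. By \eqref{E}, $\mathcal E'/v^2$ depends only on $r$, $m$ and $N$, since the terms containing $\eta$ cancel. Let $\tilde v=\xi v$ be a second solution. Then $(v^2\xi')'=Wv^2(\xi-\xi^p)$, and
\[
X=\tilde{\mathcal E}-\xi^2\mathcal E=(\tilde E-E)\,\tilde v^2\sinh^\alpha r\quad\text{satisfies}\quad X(0)=0,\quad X'=-(\xi^2)'\mathcal E .
\]
Assume $\xi(0)>1$; if $\xi(0)<1$, all signs are reversed. Then $\xi'<0$ near $0$. At a first positive zero of $\xi'$ we would have $X>0$, but also $\xi\leq1$ and $\tilde\zeta=\zeta$, so that $\tilde E\leq E$. Hence $\xi'<0$ everywhere, and $X$ is positive and increasing. This is impossible, since $X=O(\e^{(\alpha-2m-2)r})$.

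Now let $a=\xi v$ be a bounded regular solution of $L_+^0a=0$ with $\xi(0)=1$. Then $\xi$ is bounded, $(v^2\xi')'=-(p-1)Wv^2\xi$ and $\xi'=O(\e^{-2r})$. The linearized quantity
\[
X=\Big(\frac{W\xi}{\beta+1}-(\zeta-\alpha\beta\coth r)\xi'\Big)v^2\sinh^\alpha r
\]
satisfies $X'=-\xi'\mathcal E$, and the same argument gives a contradiction.
\end{proof}

\begin{lem}\label{krein}
Let $H(m)=\frac12\int_0^\infty Ev^2\tanh^2r\,dr$, so that $H(m)>0$. For $m>1$,
\[
\int_0^\infty\big(a_j^2+b_j^2+2ma_jb_j\big)\,dr=\begin{cases}-H(m)&\text{if }j=0,\\ (N-1)H(m)&\text{if }j=1.\end{cases}
\]
\end{lem}

\begin{proof}
Let $\tau=v'^2-m^2v^2$. By \eqref{v} and \eqref{E},
\begin{align*}
(\zeta v^2)'&=(W+\beta^2-m^2-\zeta^2)v^2,\\
\big((E\tanh r+(1-\alpha)\zeta)v^2\big)'&=\big(\tfrac2NW-2m^2-E\tanh^2r\big)v^2,\\
\Big(\tau\sinh r\cosh r+\big(\tfrac{2}{p+1}v^{p+1}-\gamma_0v^2\big)\coth r-vv'\Big)'&=2\tau\sinh^2r+\big(\tfrac2NW-2m^2\big)v^2 .
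\end{align*}
The three differentiated expressions vanish at $0$ and at $\infty$. Therefore
\[
H=\int\big(\tfrac1NW-m^2\big)v^2=-\int\tau\sinh^2r,\qquad \int(\zeta^2-\beta^2)v^2=\int(W-m^2)v^2 .
\]
Integration by parts gives $2m\int a_0b_0=-m^2\int v^2\cosh2r$. So for $j=0$ the integral equals $\int\tau\sinh^2r=-H$.

Next, $a_1=\beta v/\sinh r-v'\cosh r$. Thus $a_1^2=v'^2\sinh^2r+(\zeta^2-\beta^2)v^2$ and $2m\int a_1b_1=-m^2\int(N-1+2\sinh^2r)v^2$. So for $j=1$ the integral equals
\[
\int\tau\sinh^2r+\int(W-Nm^2)v^2=(N-1)H.\qedhere
\]
\end{proof}

\section{Nondegeneracy of vortices}

In the unknowns $\phi_\pm=(a\pm b)/\sqrt2$, system \eqref{sys} reads
\begin{equation}\label{pm}
\Big(-\frac{d^2}{dr^2}+\frac{\gamma_j}{\sinh^2r}+(m\pm\ell)^2\Big)\phi_\pm=W(\PP\phi)_\pm,\qquad \PP=\frac12\begin{pmatrix}p+1&p-1\\p-1&p+1\end{pmatrix}.
\end{equation}
For $\omega\geq0$, the regular solution $g$ of $-g''+(\gamma_j\sinh^{-2}r+\omega^2)g=0$ is positive and grows at least linearly. This follows from convexity if $\gamma_j\geq0$. In the remaining case $\gamma_j=-1/4$ it follows by comparison with $(\sinh r)^{1/2}P_{-1/2}(\cosh r)$, where $P_{-1/2}$ is the Legendre function. Let $\mathcal G^\omega$ be the Green operator, with kernel $g(r)g(r')\int_{\max(r,r')}^\infty g^{-2}$. We define
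\[
K_j(m,\ell)=(W\PP)^{1/2}\begin{pmatrix}\mathcal G^{m+\ell}&0\\0&\mathcal G^{|m-\ell|}\end{pmatrix}(W\PP)^{1/2},\qquad D_j(m,\ell)={\det}_2\big(1-K_j(m,\ell)\big).
\]
The regularized determinant ${\det}_2(1-K)$ is holomorphic in the Hilbert--Schmidt operator $K$ and bounded by $\exp(\|K\|_{HS}^2/2)$. It vanishes exactly when $1$ is an eigenvalue of $K$ \cite{Si}.

The map $\phi\mapsto\chi=(W\PP)^{1/2}\phi$ identifies the bounded regular solutions of \eqref{pm} with $\ker(1-K_j)$. So the $j$-resonances are the zeros of $D_j$. The operator $K_j$ is positive and has a positive kernel. We list its eigenvalues as $\Lambda^j_1>\Lambda^j_2\geq\cdots$. They strictly decrease when $j$ increases, and also when both $|m\pm\ell|$ increase.

For a nontrivial solution of \eqref{pm} we have $\phi_+\not\equiv0$, because $\PP$ couples the two components. Hence, with respect to the parameter $\omega_+=m+\ell$ of the first Green operator,
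\begin{equation}\label{mono}
\langle\partial_{\omega_+}K_j\,\chi,\chi\rangle=-2\omega_+\int\phi_+^2<0 .
\end{equation}

For large $m$ we use the variables $\rho=mr$ and $\kappa=\ell/m$, with $\hat v(\rho)=v(\rho/m)$ and $\hat W(\rho)=m^{-2}W(\rho/m)$. This replaces $K_j$ by a unitarily equivalent operator. The limit profile is $\hat v_\infty=\rho^\beta Q$, where $Q$ is the ground state of $-\Delta Q+Q=Q^p$ in $\R^{N-1}$. We use the following facts \cite{Kw,CGNT}. One has $\hat v_\infty\sim c\,\e^{-\rho}$. The operator $-\Delta+1-pQ^{p-1}$ has exactly one negative eigenvalue, and its kernel is spanned by the derivatives of $Q$. The operator $-\Delta+1-Q^{p-1}$ is nonnegative, with kernel spanned by $Q$.

We write $K_j^\infty(\kappa)$ for the operator obtained on replacing $W$, $\sinh^{-2}r$ and $m\pm\ell$ by $Q^{p-1}$, $\rho^{-2}$ and $1\pm\kappa$. We say that $\kappa_0\geq0$ is \emph{ordinary} for $j$ if $\kappa_0\neq1$ or $\gamma_j=0$. If $\kappa_0=1$ is ordinary, the two sides $\kappa\leq1$ and $\kappa\geq1$ are always treated separately.

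Theorem \ref{nondeg} follows from the six lemmas below. Their proofs are given in the next subsection.

\begin{lem}\label{analytic}
{\rm(a)} $K_j$ and $D_j$ are real analytic on each of the sectors $\{0\leq\ell\leq m\}$ and $\{\ell\geq m\}$, with $m>0$, up to the boundary.

{\rm(b)} As $m\to\infty$, $\hat v=\hat v_\infty\e^\varphi$ with $|\varphi(0)|+\|\varphi'\|_\infty=O(m^{-2})$.

{\rm(c)} Let $\kappa_0$ be ordinary. There is a complex disc $\mathcal O$ about $\kappa_0$ to which $K_j(m,\kappa m)$ and $K_j^\infty(\kappa)$ extend holomorphically, and on which they differ by $O(m^{-2})$. The function $F(m,\kappa)=D_j(m,\kappa m)$ extends to a bounded holomorphic function on $\{\re m>m_0\}\times\mathcal O$. For large $T$ there are uniformly bounded holomorphic functions $F_T$ on $\{|m|>T\}\times\mathcal O$, even in $m$, such that
\begin{equation}\label{trunc}
|F-F_T|\leq C\e^{-cT},\qquad |F_{T'}-F_T|\leq C\e^{-cT}\quad(T'\geq T)
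\end{equation}
wherever the functions involved are defined.
\end{lem}

\begin{lem}\label{integer}
Let $F$ be as in Lemma \ref{analytic}, with $F(\infty,\cdot)\not\equiv0$, and let $\delta>0$ be small. Consider the integers $m$ such that $F(m,\ell/m)=0$ for some integer $\ell$ with $|\ell/m-\kappa_0|<\delta$. Either they have density zero, or there is $s\in\R$ such that
\[
F(m,\kappa_0+s/m)=F(m,\kappa_0-s/m)=0\qquad\text{for all large real }m .
\]
\end{lem}

\begin{lem}\label{one}
We have $\Lambda_1^0(m,1)>1$ for all $m>0$. For $m\geq1$ and $\ell=1$,
\[
\Lambda^0_2=1>\Lambda^0_3,\qquad\Lambda^1_1=1>\Lambda_2^1,\qquad\Lambda^j_1<1\quad(j\geq2).
\]
For $j=0,1$, the eigenvalue $\Lambda$ which equals $1$ satisfies, in the sector $\ell\leq m$,
\begin{equation}\label{cross}
|\partial_\ell\Lambda(m,1)|\geq\frac{2H(m)}{\int W(pa_j^2+b_j^2)}>0 .
\end{equation}
\end{lem}

\begin{lem}\label{zero}
For each $j$ there is $\delta>0$ such that, for large $m$, the only $j$-resonances with $\ell\leq\delta m$ are those with $j,\ell\in\{0,1\}$, and these are simple. Moreover $1$ is not an eigenvalue of $K_j^\infty(\kappa)$ for $0<\kappa\leq\delta$.
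\end{lem}

\begin{lem}\label{lines}
In each of the following cases, $D_j(m,\kappa m+s)$ cannot vanish for all large real $m$:
\begin{enumerate}
\item[(i)] $0<\kappa\leq1$ and $s\leq0$;
\item[(ii)] $\kappa\geq1$ is ordinary and $s>0$;
\item[(iii)] $\kappa>1$ and $s=0$.
\end{enumerate}
\end{lem}

\begin{lem}\label{threshold}
Let $\gamma_j\neq0$. There is $\delta>0$ such that, for large $m$, there is no $j$-resonance with $1\leq|\ell-m|\leq\delta m$. The integers $m$ with $D_j(m,m)=0$ have density zero.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{nondeg}]
By Lemma \ref{analytic}(b), $W\leq C\min(m^2,\sinh^{-2}r)$ for large $m$. Hence $\Lambda_1^j<1$ unless $j\leq C$ and $\ell\leq Cm$. By compactness it suffices to fix $j$ and $\kappa_0\geq0$, and to show that extra resonances with integer $\ell$ and $\ell/m$ near $\kappa_0$ occur only for a set of integers $m$ of density zero.

For $\kappa_0=0$ this is Lemma \ref{zero}, which also gives the simplicity of the four known resonances. If $\kappa_0$ is not ordinary, it is Lemma \ref{threshold}.

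Let $\kappa_0>0$ be ordinary. The analytic function ${\det}_2(1-K_j^\infty(\kappa))$ is not identically zero on $(0,1)$, by Lemma \ref{zero}. Nor is it on $(1,\infty)$, because $K_j^\infty(\kappa)\to0$ as $\kappa\to\infty$. So Lemma \ref{integer} applies. In its second alternative we may take $s\leq0$ if we are working in the sector $\ell\leq m$, and $s\geq0$ in the other sector. Then $D_j(m,\kappa_0m+s)=0$ for all large $m$, which Lemma \ref{lines} forbids.
\end{proof}

\subsection{Proofs of the technical lemmas}

\begin{proof}[\bf Proof of Lemma \ref{analytic}]
The rescaled profile solves
\begin{equation}\label{scaled}
-\hat v''+\hat v=(\rho^{-2}+q)(\hat v^p-\gamma_0\hat v),
\end{equation}
where $q$ is the function
\[
q_m(\rho)=\frac1{m^2\sinh^2(\rho/m)}-\frac1{\rho^2}=\sum_{n\neq0}\frac1{(\rho-i\pi nm)^2}.
\]
The series shows that $q_m\in L^\infty(0,\infty)$ is holomorphic for $\re m>0$, with
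\[
\|q_m\|_\infty\leq\frac1{3(\re m)^2}.
\]
The truncation $q_m\mathbf 1_{[0,T]}$ is holomorphic and even in $m$ for $|m|>T$, with norm $O(|m|^{-2})$.

We now treat $q$ as a small complex parameter in $L^\infty$. With $\hat v=\hat v_\infty\e^\varphi$ and $\mathcal T\varphi=\hat v_\infty^{-2}(\hat v_\infty^2\varphi')'$, equation \eqref{scaled} becomes
\[
\mathcal T\varphi+\varphi'^2+\hat W-Q^{p-1}-\gamma_0q=0,\qquad \hat W=(1+\rho^2q)Q^{p-1}\e^{(p-1)\varphi}.
\]
We use the space of $\varphi\in C^1[0,\infty)$ with finite norm $|\varphi(0)|+\|\varphi'\|_\infty+\|\mathcal T\varphi\|_\infty$. The kernel of $\mathcal T$ consists of the constants, and its range consists of the bounded functions orthogonal to $\hat v_\infty^2$. So the linearization $\mathcal T+(p-1)Q^{p-1}$ is Fredholm of index zero. It is injective by the nondegeneracy of $Q$. The implicit function theorem gives a holomorphic solution $\varphi(q)$. By Lemma \ref{unique}, $\varphi(q_m)$ corresponds to our profile when $m$ is real and large. This proves (b).

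For small $\sigma>0$ the linearization remains invertible, by the same argument, when all sup norms carry the weight $\e^{-\sigma\rho}$. Subtracting the equations for $q$ and $\tilde q$, we find $|\varphi(q)-\varphi(\tilde q)|\leq C\e^{\sigma(\rho-T)}$ whenever $q=\tilde q$ on $[0,T]$. We may also assume that $|\hat W|\leq C\e^{-6\sigma\rho}$.

Let $\nu=\beta+j-\frac12$, and let $\rho_<$ and $\rho_>$ be the smaller and the larger of $\rho,\rho'$. For $q=0$ the Green kernel is $\sqrt{\rho\rho'}\,\mathrm I_\nu(\omega\rho_<)\mathrm K_\nu(\omega\rho_>)$, in terms of modified Bessel functions. For complex $\omega$ near a positive number it is $O(\e^{-c|\rho-\rho'|})$. By a Neumann series, the kernel for small $q$ is holomorphic in $(q,\omega)$ and obeys a bound of the same form. By the resolvent identity, a change of $q$ beyond $T$ alters it by $O(\e^{-cT})$ for $\rho,\rho'\leq T/2$. If $\gamma_j=0$, the kernel is $\omega^{-1}\sinh(\omega\rho_<)\e^{-\omega\rho_>}$ for all $q$, and it is holomorphic near $\omega=0$ too.

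Let $\mathcal G$ be the diagonal matrix of the two Green operators. The operator $\e^{-2\sigma\rho}\mathcal G\,\hat W\PP\,\e^{2\sigma\rho}$ is holomorphic in $(q,\kappa)$ in the Hilbert--Schmidt norm, and a change of $q$ beyond $T$ alters it by $O(\e^{-cT})$. For $q=q_m$ with real $m$ and $\kappa$, it has the same nonzero eigenvalues as $K_j$. Its determinants at $q=q_m$ and at $q=q_m\mathbf 1_{[0,T]}$ define $F$ and $F_T$. For real $m$, (b) gives $\hat W^{1/2}=Q^{(p-1)/2}+O(m^{-2}\e^{-2\sigma\rho})$, and the estimate on $K_j-K_j^\infty$ follows. This proves (c).

For (a), fix $m_*>0$ and repeat the implicit function argument in the variable $r$, around the profile $v_*$ belonging to $m_*$. The equation is now
\[
v_*^{-2}(v_*^2\varphi')'+\varphi'^2+W_*(\e^{(p-1)\varphi}-1)=m^2-m_*^2 .
\]
By Lemma \ref{unique}, $\e^{r/2}W^{1/2}\in L^\infty$ is analytic in $m$. Finally, the kernel of $\mathcal G^\omega$ is the product of the regular solution and the Jost solution $\sim\e^{-\omega r}$, divided by their Wronskian. Both solutions are holomorphic for $\re\omega>-1$, and the Wronskian does not vanish for $\omega\geq0$.
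\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{integer}]
We may assume that $F(\infty,\cdot)$ vanishes at $\kappa_0$, say to order $n$. By \eqref{trunc} and Cauchy's estimates, the Taylor coefficients of $F_T$ in powers of $m^{-2}$ converge exponentially fast, as $T\to\infty$, to holomorphic functions $f_i(\kappa)$. Taking $T=\sqrt m$ we obtain, for real $m$,
\[
F(m,\kappa)=\sum_{0\leq i<2n}f_i(\kappa)m^{-2i}+O(m^{-2n}).
\]
By the theorems of Weierstrass and Puiseux, the finite sum is a nonvanishing factor times $\prod_{i=1}^n(\kappa-\kappa_i(m))$. Here the $\kappa_i$ are convergent series in fractional powers of $1/m$, with limit $\kappa_0$. So each zero satisfies $\ell=m\re\kappa_i(m)+O(1/m)$ for some $i$, that is,
\begin{equation}\label{puiseux}
\ell=\kappa_0m+\sum_hc_hm^{t_h}+s+o(1),\qquad 0<t_h<1,
\end{equation}
with a finite sum and distinct exponents.

If $\kappa_0$ is irrational, the right-hand side without the error is uniformly distributed modulo $1$, because its differences tend to an irrational limit. The same is true if $\kappa_0$ is rational and some $c_h\neq0$, by Fej\'er's theorem applied in each residue class. See \cite[Chapter 1]{KN} for both criteria. In these cases \eqref{puiseux} can hold with an integer $\ell$ only for a set of $m$ of density zero.

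In the remaining case $\ell-\kappa_0m$ lies in a fixed discrete set, so $\ell=\kappa_0m+s$ for large $m$. The function $F(m,\kappa_0+s/m)$ is bounded and holomorphic on a half-plane. Unless it vanishes identically, its integer zeros satisfy the Blaschke condition $\sum1/m<\infty$, and so have density zero.

Suppose that it vanishes identically. The functions $F_T(m,\kappa_0+s/m)$ are uniformly bounded on $|m|>T$, and they are $O(\e^{-cT})$ on the part where $|\arg m|<\pi/4$. By the two-constants theorem in the variable $m/T$, they are $O(\e^{-c'T})$ on the whole circle $|m|=2T$. Replace $m$ by $-m$ and use the evenness of $F_T$ and \eqref{trunc}. We get $F(m,\kappa_0-s/m)=O(\e^{-c''|m|})$ on a half-plane. A holomorphic function with this property is zero.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{one}]
Let $r_0$ be the first positive critical point of $v$. For $\ell=1$ and $j=0$, the quadratic form of \eqref{sys} at $(a_0\mathbf 1_{(0,r_0)},0)$ equals $-2m\int_0^{r_0}a_0b_0<0$. Hence $\Lambda_1^0>1$.

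Let $m\geq1$. By Lemma \ref{profile} we have $a_1\pm b_1>0$. So $\Lambda_1^1=1$ by the Perron--Frobenius theorem, as for the translation mode of Ginzburg--Landau vortices \cite{Mi}. Monotonicity in $j$ settles the case $j\geq2$.

Let $j=0$. The eigenvalues of $K_0^\infty(0)$ are $p$, $1$ and numbers smaller than $1$. So $\Lambda_3^0(m,1)<1$ for large $m$. Suppose that this fails somewhere on $[1,\infty)$, and take the largest such $m$. To its right the known eigenvalue $1$ must be $\Lambda_2^0$. So at this $m$ we have $\Lambda_2^0=\Lambda_3^0=1$.

Let $\phi,\tilde\phi$ be independent bounded regular solutions of \eqref{pm}, and put $\Psi=\phi_+\tilde\phi_--\phi_-\tilde\phi_+$. A regular solution is determined by its leading coefficient at $0$, so $\Psi\not\equiv0$. Green's formula for the pairs $(\phi_+,\tilde\phi_+)$ and $(\phi_+,\tilde\phi_-)$ gives
\[
\int W\Psi=0,\qquad 4m\int\phi_+\tilde\phi_-=\frac{p-1}2\int W(\phi_-\tilde\phi_--\phi_+\tilde\phi_+).
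\]
There are no boundary terms, since $\phi_+$ decays exponentially. The last integral is symmetric in $\phi$ and $\tilde\phi$, so $\int\Psi=0$ as well. As $W$ is strictly decreasing, $\Psi$ has two zeros $0<r_1<r_2$; compare the scalar argument in \cite{CGNT}.

For $i=1,2$, some nontrivial combination of $\phi$ and $\tilde\phi$ vanishes at $r_i$. Set it equal to zero beyond $r_i$. The two truncated functions span a plane on which the quadratic form vanishes. Since $\Lambda_2^0=1$, there is a hyperplane on which the form is nonnegative and vanishes only at solutions. So a nontrivial solution vanishes beyond $r_2$, which is absurd.

For $m>1$, first-order perturbation theory gives
\[
\partial_\ell\Lambda(m,1)=-\frac{2\int(a_j^2+b_j^2+2ma_jb_j)}{\int W(pa_j^2+b_j^2)} .
\]
Now \eqref{cross} follows from Lemma \ref{krein}, and it extends to $m=1$ by continuity.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{zero}]
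The number $1$ is not an eigenvalue of $K_j^\infty(0)$ for $j\geq2$, and it is a simple eigenvalue for $j=0,1$. In the latter case, for large $m$ and small complex $\kappa$, there is exactly one eigenvalue $\Lambda$ near $1$. It is holomorphic in $\kappa$, and even, as one sees by exchanging $\phi_+$ and $\phi_-$. It equals $1$ at $\kappa=0$ and at $\kappa=\pm1/m$. Thus
\[
\Lambda-1=\kappa^2(\kappa^2-m^{-2})\,\Gamma_m(\kappa),
\]
and $\Gamma_m\to\Gamma_\infty$ uniformly near $0$ by the maximum principle. It suffices to show that $\Gamma_\infty(0)\neq0$.

We have $\Gamma_m(1/m)=\frac12m^4\partial_\ell\Lambda(m,1)$. By Lemma \ref{analytic}(b), the denominator in \eqref{cross} is $O(m^3)$. So $|\Gamma_m(1/m)|\geq c\,mH(m)$. With $\zeta_\infty=-Q'/Q$, the nonnegative functions $m^{-2}E(\rho/m)$ converge to
\[
E_\infty=\zeta_\infty^2-\frac{2\alpha\beta}\rho\,\zeta_\infty+\frac\beta{\beta+1}Q^{p-1}-1 .
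\]
Since $\zeta_\infty=1+\beta/\rho+O(\rho^{-2})$ and $\alpha<1$, we have $E_\infty>0$ for large $\rho$. By Fatou's lemma, $\liminf mH(m)\geq\frac12\int\rho^2E_\infty\hat v_\infty^2\,d\rho>0$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lines}]
In each case, suppose that $D_j$ vanishes on the line for large $m$.

(i) The line meets $\ell=1$ at $m_1=(1-s)/\kappa\geq1$, and for $m\geq m_1$ it lies in the sector $0\leq\ell\leq m$. By analyticity $D_j$ vanishes on it down to $m_1$. By Lemma \ref{one} we must have $j\leq1$, and then $\partial_mD_j(m_1,1)=0$ and $\partial_\ell D_j(m_1,1)\neq0$. So the derivative of $D_j$ along the line is not zero at $m_1$, a contradiction.

(ii) By \eqref{mono} and the monotonicity of the second Green operator, $\partial_\kappa K_j^\infty$ is negative definite on $\ker(1-K_j^\infty(\kappa))$. So the spectrum of $K_j^\infty(\kappa+s/m)$ has distance at least $c/m$ from $1$. The error $O(m^{-2})$ in Lemma \ref{analytic}(c) cannot close this gap.

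(iii) By analyticity $D_j(m,\kappa m)=0$ for all $m>0$. At $m=1$, passing from $\ell=1$ to $\ell=\kappa$ increases both $|m\pm\ell|$. By Lemma \ref{one}, all eigenvalues except possibly $\Lambda_1^0$ are then smaller than $1$. So $j=0$ and $\Lambda_1^0(m,\kappa m)=1$ for $m$ near $1$. This eigenvalue is always simple, hence analytic, and the identity persists for all $m>0$. At $m=1/\kappa$ it contradicts $\Lambda_1^0(m,1)>1$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{threshold}]
Since $\gamma_j\neq0$, the number $\nu=\beta+j-\frac12$ is either $0$ or at least $1$. Let $\omega=|1-\kappa|\in[1/m,\delta]$, so that $\|q_m\|_\infty\leq\omega^2$. In the variable $\rho$, the regular solution which defines the second Green operator is
\[
g=\rho^{\nu+1/2}\big(1+O(\omega^2\rho^2)\big)\qquad\text{for }\rho\leq c/\omega .
\]
If $\nu\geq1$, then $g$ is convex. So $\int_{c/\omega}^\infty g^{-2}=O(\omega^{2\nu})$, and the Green kernel is at most $\rho_<$. If $\nu=0$, then $g\geq\sqrt\rho\,\mathrm I_0(\omega\rho)$, because $q_m\leq0$. So $L=\int_1^\infty g^{-2}=\log(1/\omega)+O(1)$, and by the same comparison the kernel is $O(1/\omega)$. In the two cases the kernel therefore equals
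\[
\frac1{2\nu}\,\rho_<^{1/2+\nu}\rho_>^{1/2-\nu}\qquad\text{and}\qquad\sqrt{\rho\rho'}\,(L-\log\rho_>),
\]
respectively, up to an error which is $O(\omega^2\log(1/\omega))$ in norm after multiplication by the exponentially decaying weights. Consequently
\[
K_j(m,\kappa m)=K^*(\kappa)+L\,\chi_0\otimes\chi_0+o(\omega).
\]
The rank one term is present only if $\nu=0$, and then $\chi_0=(Q^{p-1}\PP)^{1/2}(0,\sqrt\rho)$. The operator $K^*(\kappa)$ is analytic near $\kappa=1$, and depends on $\kappa$ only through the first Green operator.

If $\nu\geq1$, then \eqref{mono} shows that the spectrum of $K^*(\kappa)$ has distance at least $c\,\omega$ from $1$.

If $\nu=0$, put $t=1/L$. The resolvent of $K^*(\kappa)+t^{-1}\chi_0\otimes\chi_0$ extends analytically to $t=0$, where it is the resolvent of the compression of $K^*(\kappa)$ to $\chi_0^\perp$. The argument for \eqref{mono} applies to the eigenvectors of this compression. So, near $(\kappa,t)=(1,0)$, the eigenvalues close to $1$ have $\kappa$-derivative between $-C$ and $-c$. At $\kappa=1$ they are analytic in $t$, by Rellich's theorem. Each of them is then identically $1$, or differs from $1$ by at least $ct^n$ for some $n$, and $t^n\gg\omega$. In both situations the spectrum at $\kappa=1\pm\omega$ has distance at least $c\,\omega$ from $1$. This proves the first claim.

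Now let $\ell=m$. The second Green kernel is $m\,g(\rho_</m)h(\rho_>/m)$, where $g$ and $h$ are now the regular and the bounded-at-infinity solution of $g''=\gamma_jg/\sinh^2r$, with Wronskian $1$. Both $h$ and $g-crh$, for a suitable constant $c$, are power series in $\e^{-2r}$ which converge for $\re r>0$. The equation has regular singular points at $i\pi\mathbb Z$. Hence, for $\re r>0$,
\begin{gather*}
|g|\leq C|r|^{1/2+\nu},\qquad |h|\leq C|r|^{1/2-\nu}\big(1+\big|\log|r|\big|\big)\qquad\text{if }|r|\leq1,\\
|g|+|h|\leq C\big(|r|+1/\re r\big)^{C}\qquad\text{if }|r|\geq1 .
\end{gather*}
If $\re m>m_0\geq1$ and $\rho\geq|m|$, then $\re(\rho/m)\geq1/\rho$. So on this half-plane the kernel is holomorphic in $m$ and bounded by $C(1+\rho_>)^{C}(1+\log|m|)$. As in Lemma \ref{analytic}, $D_j(m,m)$ extends holomorphically, now with the bound $C\exp(C\log^2|m|)$. Thus $\e^{-\sqrt m}D_j(m,m)$ is bounded. It is not identically zero, by Lemma \ref{lines}(i), and the Blaschke condition gives the second claim.
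\end{proof}

\section{Attaining the reduced infimum}

Fix $m$ such that $U=U_m$ is nondegenerate, and put $c_m=I(U)$. Transplanted to the sphere, $U$ is of class $C^3$. So $\ZZ=GU$ is a closed $C^2$ submanifold of $\D$, on which $G$ acts transitively by isometries. For $Z\in\ZZ$ we write $T_Z$ for the tangent space, and
\[
d(Z)=\|Z-\Pi Z\|,\qquad \NN_Z=\HH\cap T_Z^\perp,\qquad I''(Z)=1-\mathcal K_Z,
\]
where $\mathcal K_Z$ is compact. We perform a Lyapunov--Schmidt reduction as in \cite{Rey,AB}. All constants in this section depend only on $N$ and $m$. Their independence of $\Omega$ comes from the following lemma.

\begin{lem}\label{dense}
Let $\Omega_n$ be open sets with projections $\Pi_n$, and let $g_n\in G$ satisfy $\|g_nU-\Pi_ng_nU\|\to0$. Then $g_n^{-1}\Pi_ng_n$ converges strongly to the identity.
\end{lem}

\begin{proof}
The range of $\Pi_n'=g_n^{-1}\Pi_ng_n$ is stable under multiplication by functions in $C_c^\infty(\R^N)$. If $\psi\in C_c^\infty(\{z\neq0\})$, then $(\psi/U)\Pi_n'U$ lies in this range and tends to $\psi$. Such functions $\psi$ are dense in $\D$, because $\{z=0\}$ has zero capacity.
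\end{proof}

\begin{lem}\label{reduction}
There are $\delta,\delta',C>0$ such that the following holds if \eqref{small} is satisfied with $\eps$ small. For each $Z\in\ZZ$ with $d(Z)<2\delta$ there is a unique $w(Z)\in\NN_Z$ with $\|w(Z)\|\leq\delta'$ and $J'(\Pi Z+w(Z))\perp\NN_Z$. The function $\Phi(Z)=J(\Pi Z+w(Z))$ is $C^1$, and:
\begin{enumerate}
\item[(a)] if $w\in\NN_Z$, $\|w\|\leq\delta'$ and $u=\Pi Z+w$, then $|\Phi(Z)-J(u)|\leq C\|J'(u)\|^2$;
\item[(b)] $\Phi(Z)\geq c_m+\frac14d(Z)^2-C\|R\Pi Z\|$;
\item[(c)] if $Z$ is a critical point of $\Phi$, then $\Pi Z+w(Z)$ solves \eqref{eq}.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{dense}, the norms of $(1-\Pi)|_{T_Z}$ and of $\mathcal K_Z(1-\Pi)$ tend to zero with $d(Z)$, uniformly in $\Omega$. Let $w\in\NN_Z$. Nondegeneracy gives $\|I''(Z)w\|\geq c\|w\|$. The vector $I''(Z)w$ is orthogonal to $T_Z$ and lies within $o(\|w\|)$ of $\HH$, hence within $o(\|w\|)$ of $\NN_Z$. So the compression of $I''(Z)$ to $\NN_Z$ is uniformly invertible.

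For small $\delta$, $\delta'$ and $\eps$, the compression of $J''$ stays close to it on the ball of radius $\delta'$ about $\Pi Z$. The contraction principle and the implicit function theorem give $w(Z)$ and its $C^1$ dependence on $Z$. They also give $\|w-w(Z)\|\leq C\|J'(u)\|$ in the situation of (a). Then (a) follows from Taylor's formula at $\Pi Z+w(Z)$.

Let $h=Z-\Pi Z$. Since $\Pi h=0$ and $\mathcal K_Zh=o(\|h\|)$, we have
\[
I(\Pi Z)=c_m+\big(\tfrac12+o(1)\big)d(Z)^2,\qquad \Pi I'(\Pi Z)=o(d(Z)).
\]
Thus (b) follows from (a) with $w=0$.

Finally, $J'(\Pi Z+w(Z))=\Pi t$ for some $t\in T_Z$. At a critical point, differentiating $\Phi$ in the direction $t$ gives $0=\|\Pi t\|^2+\langle t,\partial_tw\rangle$. Differentiating the relation $w(Z)\perp T_Z$ gives $|\langle t,\partial_tw\rangle|\leq C\|w(Z)\|\|t\|^2$. So $t=0$, which proves (c).
\end{proof}

We set
\[
\Sigma_m=\inf\{\Phi(Z):Z\in\ZZ,\ d(Z)\leq\delta\}.
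\]
For this minimum problem, $c_m$ has the role which the Sobolev constant has for ground states.

\begin{prop}\label{attained}
Assume {\rm(H1)} or {\rm(H2)}, and \eqref{small} with $\eps\leq\eps(N,m)$. If $\Sigma_m<c_m$, then \eqref{eq} has a solution $u$ with $c_m-C\eps\leq J(u)<c_m$.
\end{prop}

\begin{proof}
By Lemma \ref{reduction}(b), $\Sigma_m\geq c_m-C\eps$, and for small $\eps$ we have $\Phi>c_m$ where $d=\delta$. Take a minimizing sequence $g_nU$ and apply Lemma \ref{escape}. Under (H2) the dilations used there do not change $\Phi$. The alternative $R\Pi g_nU\to0$ would give $\Sigma_m\geq c_m$, again by (b). So the infimum is attained, at a point where $d<\delta$, and Lemma \ref{reduction}(c) applies.
\end{proof}

\section{Existence and multiplicity}

It remains to show that the magnetic field makes the inequality strict.

\begin{prop}\label{strict}
Let $m\geq2$ be such that $U_m$ is nondegenerate, and let \eqref{small} hold with $\eps\leq\eps(N,m)$. Suppose that $A$ is $C^1$ and $V$ is continuous near $x_0\in\Omega$, and that $V(x_0)<m|B(x_0)|$. Then $\Sigma_m<c_m$.
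\end{prop}

\begin{proof}
Choose orthonormal coordinates centred at $x_0$ in which $B_{12}(0)=-|B(0)|$. Let $\xi$ be a radial cut-off function with small support, equal to $1$ near $0$. Put
\[
Z_\mu=\mu^{-\beta}U(\cdot/\mu),\qquad u_\mu=\xi Z_\mu,\qquad \tilde u_\mu=\e^{-iA(0)\cdot x}u_\mu,\qquad \tilde A=A-A(0).
\]
We let $\mu\to0$ with the potentials fixed. By \eqref{decay}, $\|u_\mu-Z_\mu\|=O(\mu^{\beta+m})$ and $\|\tilde u_\mu-Z_\mu\|\to0$. In particular $I(u_\mu)=c_m+o(\mu^2)$. By gauge invariance,
\[
J(\tilde u_\mu)=I(u_\mu)+\int\tilde A\cdot\im(\overline u_\mu\nabla u_\mu)+\frac12\int(|\tilde A|^2+V)|u_\mu|^2 .
\]
The current is $\im(\overline u_\mu\nabla u_\mu)=m|u_\mu|^2|z|^{-2}(-x_2,x_1,0)$. Averaging in $\theta$ shows that the linear part of $\tilde A$ contributes $\frac m2B_{12}(0)\int|u_\mu|^2$. The remainder of $\tilde A$ contributes $o(\mu^2)$, since $|x||U||\nabla U|$ is integrable. Hence
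\begin{equation}\label{gain}
J(\tilde u_\mu)=c_m+\frac{\mu^2}2\big(V(0)-m|B(0)|\big)\int|U|^2+o(\mu^2).
\end{equation}

The error made by $\tilde u_\mu$ in equation \eqref{eq} is bounded by $C(|u_\mu|+|x||\nabla u_\mu|)$, plus a term $O(\mu^{\beta+m})$ supported in a fixed annulus. For $m\geq2$, \eqref{decay} gives $|U|+|x||\nabla U|\in L^{2N/(N+2)}$. So $\|J'(\tilde u_\mu)\|=O(\mu^2)$.

Now minimize $\|\tilde u_\mu-\Pi Z\|$ over the compact set of $Z\in\ZZ$ with $\|Z-Z_\mu\|\leq\|U\|/2$. By Lemma \ref{dense}, $d$ tends to zero uniformly on this set. So a minimizer $Z$ satisfies $\|Z-Z_\mu\|\to0$, and it is an interior point. Therefore $\tilde u_\mu-\Pi Z$ belongs to $\NN_Z$, and it tends to zero. Lemma \ref{reduction}(a) gives $\Phi(Z)=J(\tilde u_\mu)+O(\mu^4)$. By \eqref{gain}, this is smaller than $c_m$ for small $\mu$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The energy $c_m$ is a fixed multiple of $\int Wv^2\,dr$, so $c_m\to\infty$ by Lemma \ref{analytic}(b). By Theorem \ref{nondeg} we can choose $k$ nondegenerate degrees $m_1,\dots,m_k\geq\max(2,M)$ with distinct energies. By \eqref{point}, Propositions \ref{strict} and \ref{attained} apply to each of them. They give solutions with energies in the intervals $[c_{m_i}-C\eps,c_{m_i})$. If $\eps$ is small in terms of $N$, $k$ and $M$, these intervals are disjoint and do not contain $0$.
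\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{star}]
The H\"older and Sobolev inequalities give \eqref{small}. If $B\not\equiv0$, we apply Theorem \ref{main} with $k=M=1$. If $B\equiv0$, then $A$ is a gradient and a change of gauge removes it. The Pohozaev identity and unique continuation, both valid for complex solutions, then give $u=0$.
\end{proof}

\end{document}
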